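\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\ls}{\log^*_p}

\begin{document}

\title{Supertropical Polynomials and Circuits over Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

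\begin{abstract}
We study systems of $n$ equations in $n$ unknowns with $n+2$ monomials over a non-Archimedean local field. We count the nondegenerate roots whose coordinates have leading digit $1$. Over $\Q_p$ the maximum is exactly $2n+1$ when $p>n+2$. For a fixed odd $p$ it is superlinear, of exact order $n\log^*n$. This proves Rojas's Local Fewnomial Conjecture for circuits, where the known upper bound was $n^{O(n)}$. The Frobenius property also yields a finite bound over $\Fq((t))$, where the maximum turns out to be at least $q^n$.
\end{abstract}

\maketitle

\section{Introduction and review}

Supertropical algebra records a tie between the largest terms of a sum by a ghost element. Izhakian and Rowen \cite{IR} use this to count common roots. They eliminate an indeterminate by means of the resultant, observe that each common root makes the eliminant ghost, and bound the number of ghost values by the degree. Our argument for sparse systems over local fields has a similar outline. Here the eliminant has unbounded degree, and the work lies in finding a substitute for it.

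Let $L$ be a non-Archimedean local field, with valuation ring $\cO$, maximal ideal $\mm$ and uniformizer $\pi$. The \textbf{phase} $\ph(x)$ of $x\in L^*$ is the leading digit of its $\pi$-adic expansion. The elements of phase $1$ form a group $\cP=\pi^{\Z}(1+\mm)$, the analog of the positive reals. Following Phillipson and Rojas \cite{PR}, let $Y_L(n,k)$ be the supremum of the number of nondegenerate roots in $\cP^n$ of $n$ Laurent polynomials in $n$ unknowns having $n+k$ exponent vectors in all. Over $\R$ and $\C$ one counts positive roots. Rojas's \textbf{Local Fewnomial Conjecture} of 2007, stated in \cite{PR}, asks for absolute constants $C_2\ge C_1>0$ such that
\begin{equation}\label{LFC}
(n+k-1)^{C_1\min\{n,k-1\}}\le Y_L(n,k)\le (n+k-1)^{C_2\min\{n,k-1\}}
\end{equation}
for all $n,k\ge2$ and $L\in\{\C,\R,\Q_3,\Q_5,\dots\}$.

The first case is $k=2$, that of systems supported on a \textbf{circuit}. Bertrand, Bihan and Sottile \cite{BBS} and Bihan \cite{Bi} proved $Y_\R(n,2)=n+1$. Phillipson and Rojas proved $Y_L(n,2)\ge n+1$ for every local field. The upper bound over $\Q_p$ recorded in \cite{PR} is that of Rojas \cite{Ro}, which is $n^{O(n)}$ for $k=2$. Over $\Fq((t))$, even finiteness is listed there as unknown for $n\ge2$. For $n=1$ there are the results of Lenstra \cite{Le}, of Poonen \cite{Po}, and of Avenda\~no and Krick \cite{AK}, who showed $Y_{\Q_p}(1,2)=3$ for $p\ge5$.

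We obtain (Theorems~\ref{main} and~\ref{charp})
\begin{align*}
Y_{\Q_p}(n,2)&=2n+1 &&\text{for } p>n+2,\\
Y_{\Q_p}(n,2)&=\Theta\big(n(1+\ls n)\big) &&\text{for all odd } p,\\
q^n\le Y_{\Fq((t))}(n,2)&\le q^{O(n^2\log n)} &&\text{for all } q \text{ and } n\ge 2,
\end{align*}
with absolute implied constants. Here $\ls$ is the iterated logarithm, defined below. This settles both the conjecture and the finiteness question for circuits. We do not settle either of them for $k\ge3$.

Several tools are borrowed. The reduction to one indeterminate is the Gale duality of \cite{BBS,BS,PR}. Bounding the zeros of a $p$-adic integral by those of its derivative is the method of Coleman \cite{Co} on discs, and of Stoll \cite{St} and Katz, Rabinoff and Zureick-Brown \cite{KRZ} on annuli. In characteristic $p$, counting roots through their mutual distances, and using additive polynomials as examples, are due to Poonen \cite{Po}.

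\begin{remark}\label{conv}
Throughout, $L$ is either $\Q_p$ with $p$ odd and $\pi=p$, or $\Fq((t))$ with $q$ a power of any prime $p$ and $\pi=t$. In both cases $\cP$ is torsion free. We write $v$ for the $p$-adic valuation on $\Q_p$. Discs and annuli are taken in the completed algebraic closure of $L$.

Put $\tau_0=1$ and $\tau_{a+1}=p^{\tau_a}$. For $x\ge1$, let $\ls x$ be the largest $a$ with $\tau_a\le x$.
\end{remark}

\subsection{Series and their ghosts}

We use the supertropical semifield whose tangible elements are the positive reals, with their usual product. The sum of two different tangible elements is the larger one, and $\rho+\rho$ is the ghost $\rho^\nu$.

\begin{definition}
Let $g=\sum g_m\lambda^m\neq0$ be a Laurent series over $L$ converging on the circle $|\lambda|=\rho$, and put $\|g\|_\rho=\max|g_m|\rho^m$. An index $m$ is \textbf{dominant} at $\rho$ if $|g_m|\rho^m=\|g\|_\rho$. The \textbf{supertropicalization} of $g$ is the series $|g|=\sum|g_m|\lambda^m$. Its value at $\rho$ is ghost iff two or more indices are dominant. We then call $\rho$ a \textbf{tangible root} of $|g|$.
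\end{definition}

\begin{remark}\label{facts}
We use three standard facts; see \cite{Rob} for (i) and (iii).
\begin{enumerate}
\item The number of zeros of $g$ on $|\lambda|=\rho$ is the difference between the largest and the smallest dominant index. Thus every zero of $g$ gives a tangible root of $|g|$. If $g$ is a power series, it has as many zeros in $|\lambda|\le\rho$ as its largest dominant index.
\item Dominant indices increase weakly with $\rho$. Hence $T$ tangible roots involve at least $T+1$ dominant indices. For polynomials this is the count by degree used in \cite{IR}.
\item Let $g$ converge on a closed disc and have a simple zero in $L$ there. By Hensel's lemma, every series over $L$ that is uniformly close enough to $g$ on the disc has a simple zero in $L$ nearby.
\end{enumerate}
\end{remark}

\section{Transformations of circuits}

\subsection{The eliminant}

\begin{definition}
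A \textbf{Gale datum} consists of nonzero linear forms $\ell_0,\dots,\ell_{n+1}$ on $L^2$, not all proportional, and integers $b_0,\dots,b_{n+1}$ with sum $0$. Its \textbf{eliminant} is the rational function $F=\prod\ell_j^{b_j}$ on $\mathbb P^1$. Its \textbf{nodes} are the zeros of the $\ell_j$. A \textbf{solution} is a point $z\in\mathbb P^1(L)$ such that
\[
\ell_j(z)/\ell_0(z)\in\cP\ \text{ for all } j,\qquad F(z)=1,\qquad dF(z)\ne0 .
\]
The \textbf{type} of a solution $z$ is the vector $\big(|\ell_j(z)/\ell_0(z)|\big)_j$.
\end{definition}

A datum with a solution has a nonconstant eliminant, so it has finitely many solutions.

\begin{proposition}\label{gale}
\begin{enumerate}
\item If an $n\times n$ system with $n+2$ exponent vectors has $N\ge1$ nondegenerate roots in $\cP^n$, then some Gale datum has at least $N$ solutions.
\item If a Gale datum with pairwise nonproportional forms has $N\ge2$ solutions, then $Y_L(n,2)\ge N$.
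\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write the system as $Cy=0$, where $y=(x^{a_0},\dots,x^{a_{n+1}})^{\mathsf T}$. Let $A$ be the matrix with rows $a_j$, and let $\mathbf 1$ be the column of ones. The Jacobian with respect to the operators $x_i\partial/\partial x_i$ is $C\operatorname{diag}(y)A$, and $C\operatorname{diag}(y)\mathbf 1=0$ at a root. Since there is a nondegenerate root, $C$ has rank $n$ and $(\mathbf 1\,|\,A)$ has rank $n+1$ over $L$. Let $b$ be a primitive integer vector in the left kernel of $(\mathbf 1\,|\,A)$. The column space of this matrix over $L$ is then $b^\perp$.

Parametrize $\ker C$ as $(\ell_j(s))_j$ with $s\in L^2$. A root $x\in\cP^n$ gives a point $z=[s]$ with all $\ell_j(z)/\ell_0(z)\in\cP$ and $F(z)=1$. The kernel of $C\operatorname{diag}(y)$ consists of the vectors $(\ell_j(s')/\ell_j(s))_j$. The root is nondegenerate iff this plane meets $b^\perp$ only in $L\mathbf 1$, which means $dF(z)\neq0$. Finally, $z$ determines each $x^{a_j-a_0}$, and hence a fixed power of each $x_i$. As $\cP$ is torsion free, $z$ determines $x$.

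(ii) Dividing $b$ by the gcd of its entries loses no solution, again because $\cP$ is torsion free. Choose $A$ so that the columns of $(\mathbf 1\,|\,A)$ are a basis of $b^\perp\cap\Z^{n+2}$. Choose $C$ of rank $n$ whose kernel is the image of $(\ell_j)_j$. The map $x\mapsto[y]$ is an isomorphism onto the subtorus $\prod y_j^{b_j}=1$, with a monomial inverse. By the computation in (i), each solution gives a nondegenerate root in $\cP^n$.

No column of $C$ vanishes, since the forms are pairwise nonproportional. The $a_j$ are distinct, since otherwise $F$ would be a quotient of two forms and $N\le1$.
\end{proof}

\begin{remark}\label{local}
Take an affine coordinate $z$ for which $\infty$ is a node, and let $r_1,\dots,r_e$ be the finite nodes, so that $e\le n+1$.
\begin{enumerate}
\item Given a solution $z_0$, choose $c\in L$ with $|c|=\min|z_0-r_j|$, and put $z=z_0+cw$. Then
\[
F=\prod_{j=1}^e(1-\gamma_jw)^{\beta_j},\qquad \beta_j\in\Z,
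\]
where the $\gamma_j\in\cO$ are distinct and nonzero. A solution of the same type as $z_0$ has every $(z-r_j)/(z_0-r_j)$ in $1+\mm$, and so has $w\in\mm$. We call $|w|<1$ the \textbf{cell} of $z_0$.
\item On an open annulus centered at $0$ and containing no node,
\begin{equation}\label{annulus}
F=c\,z^B\,F_+F_-,\qquad c\in L^*,\quad B\in\Z.
\end{equation}
Here $F_+$ is a product of powers of $1-z/r$ over the nodes $r$ outside the annulus, and $F_-$ is a product of powers of $1-r/z$ over the nodes inside. If $B\ne0$, all solutions in the annulus have the same absolute value. If $B=0$, we call the annulus \textbf{flat}.
\end{enumerate}
\end{remark}

\subsection{Moving the nodes away from the solutions}

\begin{lemma}\label{coord}
Let $L=\Q_p$, and suppose the solutions are not all of one type. Then for some coordinate $z=\ell_i/\ell_j$, no node has the same absolute value as a solution.
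\end{lemma}

\begin{proof}
Choose $i,j$ and solutions $z_1,z_2$ so that, in the coordinate $z=\ell_i/\ell_j$, the ratio $|z_2/z_1|$ is as large as possible. This ratio exceeds $1$. Every solution has phase $1$ and absolute value between $|z_1|$ and $|z_2|$. For a node $r\ne0,\infty$, the phase of $z-r$ is the same at all solutions. Suppose $|r|=|z_0|$ for a solution $z_0$.

If $|z_1|<|r|<|z_2|$, the phase of $z-r$ is $1$ at $z_2$ and $-\ph(r)$ at $z_1$. Hence $\ph(r)=-1$. The phase at $z_0$ is then $2\neq1$, a contradiction.

Suppose $|r|=|z_1|$. The phase at $z_2$ is again $1$. If $\ph(r)\neq1$, the phase at $z_1$ is $1-\ph(r)\ne1$. If $\ph(r)=1$, then $|z_1-r|<|z_1|$ while $|z_2-r|=|z_2|$, contrary to maximality.

The case $|r|=|z_2|$ follows by exchanging $i$ and $j$.
\end{proof}

\section{The eliminant in one $p$-adic indeterminate}

In this section $L=\Q_p$, and we fix a Gale datum having a solution. The differential $\omega=dF/F$ is nonzero and has at most $n+2$ poles, all simple. It therefore has \emph{at most $n$ zeros}. This number replaces the degree of $F$. We count the ghost values of $|\log F|$ by comparing them with those of its derivative.

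\subsection{Cells}

\begin{lemma}\label{cell}
Suppose $\omega$ has $d$ zeros in the cell of a solution $z_0$. Then at most $2d+1$ solutions have the type of $z_0$. If $p>d+2$, at most $d+1$ do.
\end{lemma}

\begin{proof}
Write $\log F=\sum_{m\ge1}\psi_mw^m$ on the cell. The numbers $m\psi_m$ lie in $\Z_p$. By Remark~\ref{facts}(i), their largest absolute value $\kappa$ is first attained at $m=d+1$. The solutions in question are zeros of $\log F$ with $|w|\le1/p$. Their number is at most the largest index $N$ dominant at $1/p$. Since
\[
\kappa\,p^{v(N)-N}\ge|\psi_N|p^{-N}\ge|\psi_{d+1}|p^{-d-1}\ge\kappa\,p^{-d-1},
\]
we have $N-v(N)\le d+1$. As $p$ is odd, $v(N)\le(N-1)/2$, and so $N\le2d+1$. If $N>d+1$, then $p$ divides $N$, whence $p-1\le N-v(N)\le d+1$.
\end{proof}

\subsection{Flat annuli}

We now use a coordinate as in Lemma~\ref{coord}. There are at most $n$ nodes other than $0$ and $\infty$. The circles through them cut $\C_p^*$ into at most $n+1$ open annuli, which together contain all the solutions. Two solutions have the same type iff they have the same absolute value. The cell of a solution $z_0$ is the disc $|z-z_0|<|z_0|$, which lies on the circle $|z|=|z_0|$.

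\begin{proposition}\label{flat}
Let $U$ be one of these annuli, and suppose that $U$ is flat and contains $Z$ zeros of $\omega$.
\begin{enumerate}
\item The solutions in $U$ have at most $Z+1+2\ls(2n)$ types.
\item If $p>n+2$, then $U$ contains at most $Z+1$ solutions.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that $U$ contains solutions, and let $\rho_1\le\rho_2$ be their extreme absolute values. All solutions and all finite nonzero nodes have absolute values in $p^\Z$. Hence $U$ contains the annulus $\rho_1/p<|z|<p\rho_2$.

Evaluating \eqref{annulus} at a solution shows $c\in1+p\Z_p$. So $\psi=\log F=\sum\psi_mz^m$ is a Laurent series on $U$ that vanishes at the solutions. Put
\[
\psi^\circ=\psi-\psi_0,\qquad g=zF'/F=\sum m\psi_mz^m .
\]
Then $\|\psi^\circ\|_\rho\ge\|g\|_\rho$. Since $g$ is a quotient of two polynomials of degree at most $n$, its dominant indices lie in $[-n,n]$. Let $m_-$ and $m_+$ be the least and the greatest index dominant for $g$ at some radius in $(\rho_1/p,\,p\rho_2)$. By Remark~\ref{facts}(i), $m_+-m_-\le Z$.

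Let $\rho\in[\rho_1,\rho_2]$. The index $m_+$ is dominant at all radii slightly below $p\rho_2$. Therefore
\[
|m\psi_m|\rho^m\le p^{-(m-m_+)}\|g\|_\rho\qquad\text{for } m>m_+,
\]
and symmetrically for $m<m_-$. If $m$ is dominant for $\psi^\circ$ at $\rho$, then $m\neq0$ and $|m\psi_m|\rho^m\ge p^{-v(m)}\|g\|_\rho$. Thus such an index satisfies one of the conditions
\begin{equation}\label{three}
m_-\le m\le m_+,\qquad 0<m-m_+\le v(m),\qquad 0<m_--m\le v(m).
\end{equation}

(i) Let $x_1<\dots<x_R$ be the values of $m-m_+$ for the nonzero $m$ satisfying the second condition. The $a$-th and $(a+1)$-st such indices are both divisible by $p^{x_a}$. Hence $x_{a+1}>p^{x_a}$, and so $x_a\ge\tau_{a-1}$. Also $2x_R<p^{x_R}\le n+x_R$, which gives $\tau_R\le p^{x_R}<2n$. Thus $R\le\ls(2n)$. The third condition is treated in the same way.

So at most $Z+1+2\ls(2n)$ nonzero indices are dominant for $\psi$ on $[\rho_1,\rho_2]$. The absolute value of each solution is a tangible root of $|\psi|$, and (i) follows from Remark~\ref{facts}(ii).

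(ii) The last two conditions in \eqref{three} give $p\mid m$ and $|m|_\infty\le n+v(m)$, where $|m|_\infty$ is the ordinary absolute value. This is impossible, since $|m|_\infty-v(m)\ge p-1>n$. So all dominant indices of $\psi^\circ$ are prime to $p$. Consequently $\psi^\circ$ and $g$ have the same norm and the same dominant indices at each $\rho\in[\rho_1,\rho_2]$.

Let $Z_\rho$ be the number of zeros of $g$ on the circle $|z|=\rho$. The number of solutions on this circle is
\begin{itemize}
\item zero if $\|g\|_\rho<|\psi_0|$;
\item at most $Z_\rho$ if $\|g\|_\rho>|\psi_0|$, by Remark~\ref{facts}(i);
\item at most $Z_\rho+1$ if $\|g\|_\rho=|\psi_0|$, by Lemma~\ref{cell}.
\end{itemize}
Now $\log\|g\|_\rho$ is a convex piecewise linear function of $\log\rho$. None of its slopes is zero, because $g$ has no constant term. Hence the last case occurs at most twice. If it occurs twice, the slope changes sign at an intermediate radius, where $\|g\|_\rho<|\psi_0|$. That circle carries a zero of $g$ and no solution. In all cases the total is at most $Z+1$.
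\end{proof}

\begin{theorem}\label{upper}
For every odd prime $p$,
\[
Y_{\Q_p}(n,2)\le4n+1+2(n+1)\ls(2n).
\]
If $p>n+2$, then $Y_{\Q_p}(n,2)\le2n+1$.
\end{theorem}

\begin{proof}
By Proposition~\ref{gale}(i), it suffices to count the solutions of a Gale datum. If they all have one type, Lemma~\ref{cell} gives at most $2n+1$.

Otherwise they lie in at most $n+1$ annuli, which together contain at most $n$ zeros of $\omega$. An annulus that is not flat carries at most one type. So both conclusions of Proposition~\ref{flat} hold for it too, the second by Lemma~\ref{cell}.

For $p>n+2$, summing over the annuli gives at most $n+(n+1)$ solutions. In general there are at most $n+(n+1)(1+2\ls(2n))$ types. Their cells are disjoint, so by Lemma~\ref{cell} the number of solutions exceeds the number of types by at most $2n$.
\end{proof}

\section{Circuits with many roots}

We keep $L=\Q_p$. We specify a Gale datum by $\ell_0=1$, by polynomials of degree one in $z$, and by the eliminant. The following observation will verify all the phase conditions: if $z,r\in\cP$ and $|z|\ne|r|$, then $1+z/r\in\cP$.

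\subsection{A linear family}

We begin with two local models.

\begin{example}\label{models}
(i) For $a$ near $a_0=p/(p+1)$, put
\[
H_a(w)=w\Big(\frac{1+aw}{a+w}\Big)^{2p+1}.
\]
Since $H_a(1/w)=1/H_a(w)$, the function $\log H_a(e^s)$ is odd in $s$. It equals $\kappa(a)s+c(a)s^3+\cdots$, where
\[
\kappa(a)=1+(2p+1)\frac{a-1}{a+1},\qquad c(a)=\frac{(2p+1)a(1-a)}{3(1+a)^3}.
\]
Here $\kappa(a_0)=0$ and $c(a_0)\neq0$. For large $k$, choose $a$ near $a_0$ with $\kappa(a)=-c(a_0)p^{2k}$, and put $s=p^ky$. As $k\to\infty$, the function $p^{-3k}\log H_a(e^s)$ tends to $c(a_0)(y^3-y)$. Thus for some $a\in p(1+p\Z_p)$, the equation $H_a(w)=1$ has three simple roots in $1+p\Z_p$.

(ii) The logarithmic derivative of $w(w+p)^{-p-1}$ is $p(1-w)/(w(w+p))$, which has a simple zero at $w=1$. Hence
\[
\log\big(w(w+p)^{-p-1}\big)=c_0+c_2(w-1)^2+\cdots
\]
with $c_0\in p\Z_p$ and $c_2\neq0$. Take $\theta\in1+p\Z_p$ with $\log\theta=-c_0-c_2p^{2k}$ and $k$ large. By the same scaling, $\theta w(w+p)^{-p-1}=1$ has two simple roots in $1+p\Z_p$.
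\end{example}

\begin{theorem}\label{linear}
$Y_{\Q_p}(n,2)\ge2n+1$ for every odd prime $p$ and every $n\ge1$.
\end{theorem}

\begin{proof}
Fix $a$ and $\theta$ as in Example~\ref{models}. Let $J=\lfloor n/2\rfloor$, let $u=2p+p^N$ with $N$ large, and put $\alpha=a^{2(u+1)}$. Define
\[
\phi(z)=\Big(\frac{1+az}{1+z/a}\Big)^{u+1},\qquad
F(z)=a^{-(u+1)}\,z\prod_{j=0}^{J-1}\phi(\alpha^jz).
\]
This datum has $2J+2$ forms, including $1$ and $z$. Note that
\[
|\phi(z)-1|\le p^{-u}\ \text{ if } |z|\le p^{-u-1},\qquad
|\phi(z)/\alpha-1|\le p^{-u}\ \text{ if } |z|\ge p^{u+1}.
\]
As $N\to\infty$, the integer $u$ tends to infinity, while it tends to $2p$ in $\Z_p$. Put $z_j=a^{u+1}\alpha^{-j}$. Uniformly on $|w-1|\le1/p$, we get
\[
F(\alpha^{-j}w)\to H_a(w)\quad(0\le j<J),\qquad F(z_jw)\to w\quad(0\le j\le J).
\]
By Remark~\ref{facts}(iii), for large $N$ there are $3J+(J+1)$ simple roots of $F=1$. They lie in $\cP$, and their absolute values differ from those of the nodes. So they are solutions, and Proposition~\ref{gale}(ii) settles the case $n=2J$.

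For $n=2J+1$, put $u'=p+p^N$ and $r=\theta p^{-u'}z_J$, and multiply $F$ by $(1+z/r)^{-(u'+1)}$. The new factor tends to $1$ on all the discs used above. At $z=rw/p$, the new eliminant equals $\theta w(w+p)^{-u'-1}$ times a factor tending to $1$. It therefore tends to $\theta w(w+p)^{-p-1}$, which gives two more solutions.
\end{proof}

\subsection{Truncated logarithms}

The exceptional indices in \eqref{three} do produce solutions. For $i\ge2$, put
\[
\Lambda_i(z)=\sum_{m\ge i}\frac{(-1)^{m-1}z^m}{m},\qquad\text{so that}\qquad
\Lambda_i'(z)=\frac{(-z)^{i-1}}{1+z}.
\]
Although $\Lambda_i'$ has no nonzero root, we shall choose $i$ so that $\Lambda_i$ has many. For integers $m$ and $\sigma\ge1$, put $x_\sigma=-p^\sigma$ and
\[
\Phi_\sigma(m)=\sum_{l\ge0,\ l\ne m}\frac{x_\sigma^{\,l}}{l-m}\ \in\Q_p .
\]
Then $\Lambda_i(p^\sigma)=\pm p^{\sigma i}\,\Phi_\sigma(-i)$.

\begin{remark}\label{hensel}
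If $\Phi_\sigma(-i)\in p\Z_p$, then $\Lambda_i$ has a simple zero in $p^\sigma(1+p\Z_p)$. Indeed, let $g(w)=p^{-\sigma i-1}\Lambda_i(p^\sigma(1+pw))$. Then $g(0)\in\Z_p$ and
\[
g'(w)=\pm\frac{(1+pw)^{i-1}}{1+p^\sigma(1+pw)} .
\]
The coefficient of $w^k$ in $g'$ is divisible by $p^k$, and $v(k+1)<k$ for $k\ge1$. So $g\equiv g(0)\pm w \pmod p$, and Hensel's lemma applies.
\end{remark}

\begin{example}
For $p=3$ we have $\Phi_1(-5)\equiv\frac15-\frac36\equiv0\pmod3$. Thus $\Lambda_5$ has a zero in $3(1+3\Z_3)$.
\end{example}

\begin{lemma}\label{shift}
Let $m\ge1$, and let $h\neq0$ be an integer with $p^{v(h)}>m^2$ and $|h|_\infty\le p^{2v(h)}$. Then for every $\sigma\ge1$,
\[
\Phi_\sigma(m+h)\equiv\Phi_\sigma(m)-x_\sigma^{\,m}/h\pmod{p\Z_p}.
\]
\end{lemma}

\begin{proof}
The term $l=m$ of $\Phi_\sigma(m+h)$ is $-x_\sigma^m/h$. Now let $l\ne m$. We use the inequality $l^2+l<p^l$.

If $v(l-m)<v(h)$, the $l$-th terms of the two sums differ by an element of valuation at least $l+v(h)-2v(l-m)$. This is positive, because $p^{2v(l-m)}\le\max(l^2,m^2)$.

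If $v(l-m)\ge v(h)$, then $l\ge m+p^{v(h)}$. Both $l-m$ and $l-m-h$ then have ordinary absolute value at most $l+l^2<p^l$. So each $l$-th term that is present lies in $p\Z_p$.
\end{proof}

\begin{proposition}\label{tower}
For every $R\ge1$ there is an integer $i$ with $2\le i\le\tau_{3R+2}$ such that $\Lambda_i$ has a simple zero in $p^\sigma(1+p\Z_p)$ for each $\sigma=1,\dots,R$.
\end{proposition}

\begin{proof}
Start with $m=R+3\le\tau_{R+1}$. We treat $\sigma=R,R-1,\dots,1$ in turn, increasing $m$ as needed. Suppose that $\Phi_{\sigma'}(m)\in p\Z_p$ for $\sigma<\sigma'\le R$, and let $y=\Phi_\sigma(m)$. If $y\in p\Z_p$, we keep $m$.

Otherwise put $k=-v(y)$. The definition of $\Phi_\sigma$ gives $0\le k\le\log_pm$. Let $h$ be the least positive integer with
\[
h\equiv x_\sigma^{\,m}/y\pmod{p^{\sigma m+2k+1}} .
\]
Then $v(h)=\sigma m+k$, so Lemma~\ref{shift} applies. We have $x_\sigma^m/h\equiv y\pmod{p\Z_p}$. For $\sigma'>\sigma$ we have $v(x_{\sigma'}^m/h)\ge m-k>0$. Hence $\Phi_{\sigma'}(m+h)\in p\Z_p$ for $\sigma\le\sigma'\le R$, and we replace $m$ by $m+h$. Since $\sigma m+2k+1\le(R+2)m\le m^2$, the new value is at most $m+p^{m^2}\le p^{p^m}$.

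After $R$ steps we have $4\le m\le\tau_{3R+1}$, and $\Phi_\sigma(m)\in p\Z_p$ for all $\sigma\le R$. Apply Lemma~\ref{shift} once more, with $h=-p^{m-1}$. As $x_\sigma^m/h\in p\Z_p$, the integer $i=p^{m-1}-m$ satisfies $\Phi_\sigma(-i)\in p\Z_p$ for all $\sigma\le R$. We conclude by Remark~\ref{hensel}.
\end{proof}

Truncating one logarithm costs $i-1$ forms. The point of the next construction is that the same forms truncate many logarithms at once.

\begin{theorem}\label{superlinear}
If $R\ge1$ and $n\ge2\tau_{3R+2}$, then $Y_{\Q_p}(n,2)\ge Rn/6$.
\end{theorem}

\begin{proof}
Take $i\le n/2$ as in Proposition~\ref{tower}, and let $J=\lfloor(n+2-i)/3\rfloor\ge n/6$. Let $Q=p^{-N}$ with $N$ large, so that $|Q|$ is large. For $1\le j\le J$, put
\[
G_j(z)=\frac{(1+z/Q^{4j})(1+z/Q^{4j+2})}{(1+z/Q^{4j+1})^2},\qquad B_j=Q^{(4i-2)j}.
\]
Note that $G_j(0)=G_j(\infty)=1$. Let $T_j$ be the Taylor polynomial of $\log G_j$ at $0$ of degree $i-1$, and consider
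\[
\psi=\sum_{j=1}^JB_j\,(\log G_j-T_j).
\]

Fix $j$ and $\sigma\le R$. Put $z=Q^{4j}w$, with $w$ in the disc $|w-p^\sigma|\le p^{-\sigma-1}$. There every $G_k$ satisfies $|G_k-1|\le1/p$, once $N$ is large. We claim that $\psi/B_j\to\Lambda_i(w)$ uniformly as $N\to\infty$.
\begin{itemize}
\item The summand of index $j$, divided by $B_j$, tends to $\Lambda_i(w)$.
\item For $k>j$, we have $|\log G_k-T_k|\le i\,|Q|^{-4i(k-j)}$.
\item For $k<j$, we have $|\log G_k|\le1$ and $|T_k|\le i\,|Q|^{4(i-1)(j-k)}$.
\end{itemize}
Since $|B_k/B_j|=|Q|^{(4i-2)(k-j)}$, each summand of index $k\ne j$ contributes at most $i|Q|^{-2}$ to $\psi/B_j$. This proves the claim. Fix $N$ so large that $\psi$ has a simple zero in $\Q_p$ in each of these $JR$ discs.

It remains to replace the polynomial $P=-\sum B_jT_j$ by logarithms. It has rational coefficients, degree less than $i$, and no constant term. Let $\varepsilon=p^M$. Solving a Vandermonde system, we find $B'_1,\dots,B'_{i-1}\in\Q$ such that
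\[
\sum_{l=1}^{i-1}B_l'\log(1+l\varepsilon z)\equiv P(z)\pmod{z^i},\qquad |B'_l|=O(|\varepsilon|^{1-i}).
\]
On any bounded disc the two sides differ by $O(|\varepsilon|)$. So for large $M$, the function
\[
\sum_{j}B_j\log G_j+\sum_lB'_l\log(1+l\varepsilon z)
\]
still has a simple zero in $\Q_p$ in each of the $JR$ discs.

Let $D$ be a common denominator of the $B_j$ and $B_l'$, and put
\[
F=\prod_jG_j^{DB_j}\prod_l(1+l\varepsilon z)^{DB'_l}.
\]
This uses $3J+i\le n+2$ forms, including $\ell_0=1$. If necessary, add further forms $1+l\varepsilon z$ with exponent $0$. At each of the $JR$ zeros, all the forms take values in $\cP$. Moreover $F\in1+p\Z_p$ and $\log F=0$ there, so $F=1$. These points are therefore solutions, and Proposition~\ref{gale}(ii) applies.
\end{proof}

The numbers $\ls(2n)$ and $\ls(n/2)$ differ from $\ls n$ by at most one. Theorems~\ref{upper}, \ref{linear} and~\ref{superlinear} therefore combine to give our main result.

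\begin{theorem}\label{main}
If $p>n+2$, then $Y_{\Q_p}(n,2)=2n+1$. There are absolute constants $C\ge c>0$ such that
\[
c\,n(1+\ls n)\le Y_{\Q_p}(n,2)\le C\,n(1+\ls n)
\]
for all odd primes $p$ and all $n\ge1$.
\end{theorem}

\section{Resultants and the Frobenius property}

In this section $L=\Fq((t))$. The differential $dF/F$ now sees the exponents only modulo $p$, so it no longer controls $F$. We use two classical ingredients whose supertropical analogs appear in \cite{IR}. One is the expression of a resultant as a product over roots. The other is the Frobenius property $(f+g)^m=f^m+g^m$, which holds over $L$ when $m$ is a power of $p$.

Let $\gamma_1,\dots,\gamma_e\in\cO$ be distinct and nonzero, and consider a product
\begin{equation}\label{prod}
F(w)=\prod_{j=1}^e(1-\gamma_jw)^{\beta_j}=1+\sum_{d\ge1}C_dw^d,\qquad\beta_j\in\Z .
\end{equation}

\begin{definition}
An index $d\ge1$ is a \textbf{record} of $F$ if $C_d\neq0$ and $|C_d|>|C_{d'}|$ for all $1\le d'<d$.
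\end{definition}

Any index that is dominant for $F-1$ at a radius $\rho<1$ is a record. So a bound on the number of records can serve in place of the degree.

\begin{lemma}\label{prime}
If $d=mp^s$ is a record and $p\nmid m$, then $m\le e$.
\end{lemma}

\begin{proof}
For $k\ge1$, put $G_k(X)=\prod_j(1-\gamma_j^kX)^{\beta_j}$. Up to signs, this is obtained from $F$ by taking the resultant of each linear factor with $w^k-X$. Explicitly,
\[
G_k(w^k)=\prod_\zeta F(\zeta w),
\]
where $\zeta$ runs over the roots of $X^k-1$, with multiplicity.

Let $I$ be the ideal of elements of absolute value less than $|C_d|$. Then $F\equiv1+C_dw^d$ modulo $(I,w^{d+1})$. Hence, modulo $(I,X^{p^s+1})$,
\[
G_m\equiv1+mC_dX^{p^s},\qquad G_k\equiv1\quad(1\le k<m).
\]

Suppose $m>e$. For $S\subseteq\{1,\dots,e\}$, write $\gamma_S=\prod_{j\in S}\gamma_j$. Then
\[
\prod_SG_{m-\#S}(\gamma_SX)^{(-1)^{\#S}}=1 .
\]
Indeed, for $j\notin S$, the $j$-th factors belonging to $S$ and to $S\cup\{j\}$ cancel. All factors with $S\neq\emptyset$ are congruent to $1$. So $mC_d\in I$, a contradiction.
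\end{proof}

\begin{lemma}\label{basis}
The multiplicative group generated by the $1-\gamma_jw$ has a basis $E_1,\dots,E_e$ with the following property. Let $F=\prod E_i^{\delta_i}\ne1$, and suppose that $p^{v(\delta_i)}\le\mu$ whenever $\delta_i\neq0$. Then $\max_{d\ge1}|C_d|$ is attained at some $d\le e\mu$. If all $|\gamma_j|<1$, it is attained only at such $d$.
\end{lemma}

\begin{proof}
We use induction on $e$. Rescaling $w$ by an element of $\mm$ multiplies the $|C_d|$ by a strictly decreasing sequence. So it suffices to prove the first assertion when $\max|\gamma_j|=1$.

Group the $\gamma_j$ by their residues. Choose representatives $\eta_1,\dots,\eta_s$ among the $\gamma_j$ for the nonzero residues that occur. Put $\eta_0=0$ and $w_h=w/(1-\eta_hw)$. If $\gamma_j\equiv\eta_h\pmod\mm$, then
\[
1-\gamma_jw=(1-\eta_hw)\big(1-(\gamma_j-\eta_h)w_h\big).
\]
Let $e_h$ be the number of nonzero differences $\gamma_j-\eta_h$ in the class of $\eta_h$. Then $\sum_{h\ge0}e_h=e-s<e$. Our basis consists of the $1-\eta_hw$ for $h\ge1$, together with the bases given by induction for these differences in the variables $w_h$. Accordingly,
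\[
F=\prod_{h=1}^s(1-\eta_hw)^{\delta_h}\prod_{h=0}^sF_h(w_h),\qquad F_h\equiv1\pmod\mm .
\]

\emph{Case I: $\delta_1,\dots,\delta_s$ are not all zero.} Let $p^a\le\mu$ be the largest power of $p$ dividing all of them. The reduction of $F$ modulo $\mm$ is $G^{p^a}$, where $G'/G$ is nonzero and has a numerator of degree less than $s$. So $G-1$ vanishes at $0$ to order at most $s$. By the Frobenius property, $G^{p^a}-1$ vanishes to order at most $s\mu$. Thus $|C_d|=1$ for some $d\le e\mu$.

\emph{Case II: $\delta_1=\dots=\delta_s=0$.} Let $\epsilon\in\mm$ be a coefficient of largest absolute value among the series $F_h-1$. The reduction of $(F-1)/\epsilon$ is $\sum_hP_h(\bar w_h)$, where by induction $P_h$ is a polynomial of degree at most $e_h\mu$. The $P_h$ have no constant term and are not all zero. The functions $\bar w_h$ have their poles at distinct points. Hence the sum is a nonzero rational function of degree at most $e\mu$. It vanishes at $0$ to order at most $e\mu$, as required.
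\end{proof}

\begin{proposition}\label{records}
A product \eqref{prod} has at most $e^2(1+\lfloor\log_pe\rfloor)$ records.
\end{proposition}

\begin{proof}
Write $F=\prod E_i^{\delta_i}$, and let $d$ be a record. The factors with $p^{v(\delta_i)}>d$ are congruent to $1$ modulo $w^{d+1}$. So $d$ is a record of the product of the remaining factors. By Lemma~\ref{basis},
\[
p^{v(\delta_i)}\le d\le e\,p^{v(\delta_i)}\qquad\text{for some } i .
\]
By Lemma~\ref{prime}, $d=mp^s$ with $m\le e$. For given $i$ and $m$ there are at most $1+\lfloor\log_pe\rfloor$ possible values of $s$.
\end{proof}

\begin{theorem}\label{charp}
Let $D=(n+1)^2(1+\lfloor\log_p(n+1)\rfloor)$. Then
\[
q^n\le Y_{\Fq((t))}(n,2)\le3(n+1)^2D\,q^{D-1}.
\]
\end{theorem}

\begin{proof}
For the upper bound, take a Gale datum with $e\le n+1$ finite nodes, as in Remark~\ref{local}.

We first count the solutions of one type. Expand $F$ on the cell of any one of them. By Proposition~\ref{records} and Remark~\ref{facts}(ii), the series $|F-1|$ has at most $D-1$ tangible roots $\rho<1$. So each solution of this type lies at no more than $D-1$ different distances from the others.

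A finite subset of $L$ in which each point sees at most $E$ different distances has at most $q^E$ elements, as in \cite{Po}. Indeed, if it has more than one point, it splits into at most $q$ classes whose mutual distances all equal its diameter. Inside each class, every point sees at most $E-1$ distances. Thus each type has at most $q^{D-1}$ solutions.

Next we count the types. The type of $z$ is determined by a nearest finite node $r$ and by $|z-r|$. Fix $r$ and translate it to $0$. The other finite nodes give at most $e-1$ circles and $e$ annuli. An annulus that is not flat contributes at most one value of $|z|$.

On a flat annulus containing a solution, $|c-1|<1$ in \eqref{annulus}. At each radius, $F-1$ is the sum of $c-1$, $F_+-1$, $F_--1$, and terms of strictly smaller norm than the largest of these. The first three series have disjoint supports. Apply Proposition~\ref{records} to $F_+$ and to $F_-$, after rescaling $z$ and $1/z$ by the nearest nodes. It shows that at most $2D+1$ indices are ever dominant for $F-1$ on the annulus. So the annulus contributes at most $2D$ values of $|z|$. Altogether there are at most $e(e-1+2eD)\le3(n+1)^2D$ types.

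For the lower bound, let $T=t^{q^n}$, and let $W$ be the $\Fq$-span of $1,T,\dots,T^{n-1}$. Then
\[
A(z)=\prod_{\lambda\in W}(z-\lambda)=\sum_{j=0}^n\alpha_jz^{q^j},\qquad\alpha_j\in\Fq[T].
\]
Each $q^j$ is a vertex of the Newton polygon of $A$, so no $\alpha_j$ vanishes. Every element of $\Fq[T]$ is a $q^n$-th power, so we may write $T^M\alpha_j=\gamma_j^{q^j}$. For large $M$, the $\gamma_j$ are distinct nonzero elements of $\mm$. Take the forms $1$ and $1+\gamma_jz$, with eliminant
\[
F=\prod_{j=0}^n(1+\gamma_jz)^{q^j}=\prod_{j=0}^n\big(1+T^M\alpha_jz^{q^j}\big).
\]
As $M\to\infty$, the polynomial $(F-1)/T^M$ tends to $A$. So for large $M$ it has $q^n$ simple roots in $\cO$, where all the forms take values in $1+\mm$. Proposition~\ref{gale}(ii) completes the proof.
\end{proof}

\section{The Local Fewnomial Conjecture revisited}

\begin{corollary}
The Local Fewnomial Conjecture \eqref{LFC} holds for $k=2$, with $C_1=1$ and $C_2=3$.
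\end{corollary}

\begin{proof}
We have $Y_\C(n,2)=Y_\R(n,2)=n+1$ by \cite{BBS,Bi,PR}. For odd $p$ we have $\ls(2n)\le n$. So Theorems~\ref{upper} and~\ref{linear} give, for $n\ge2$,
\[
n+1\le Y_{\Q_p}(n,2)\le2n^2+6n+1\le(n+1)^3. \qedhere
\]
\end{proof}

The lower bounds carry over to every $k$. By \cite[Theorem~1.5]{PR}, if $n=m(k-1)+r$ with $m\ge1$ and $0\le r<k-1$, then
\[
Y_L(n,k)\ge Y_L(m,2)^{k-1-r}\,Y_L(m+1,2)^r .
\]
Together with Theorems~\ref{main} and~\ref{charp}, this gives the following.

\begin{corollary}
For fixed $k\ge2$ and a fixed odd prime $p$, we have $Y_{\Q_p}(n,k)=\Omega\big((n\ls n)^{k-1}\big)$. Also $Y_{\Fq((t))}(n,k)\ge q^n$ whenever $n\ge k-1\ge1$.
\end{corollary}

By contrast, Bihan and Sottile \cite{BS} proved $Y_\R(n,k)=O(n^{k-1})$ for fixed $k$. So for every $k\ge2$, the $p$-adic maximum grows strictly faster in $n$ than the real one.

Our upper bounds do not extend in this way. For $k\ge3$, Gale duality leaves $k-1$ equations in $k-1$ indeterminates. Their tropical hypersurfaces may overlap, and we have no analog of Proposition~\ref{flat} on the overlaps.

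A gap also remains in Theorem~\ref{charp}. We expect the lower bound to be closer to the truth.

\begin{conjecture}
A product \eqref{prod} has $O(e)$ records. Consequently $Y_{\Fq((t))}(n,2)=q^{\Theta(n)}$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AK} M.~Avenda\~no and T.~Krick, \emph{Sharp bounds for the number of roots of univariate fewnomials}, J. Number Theory \textbf{131} (2011), 1209--1228.

\bibitem{BBS} B.~Bertrand, F.~Bihan and F.~Sottile, \emph{Polynomial systems with few real zeroes}, Math. Z. \textbf{253} (2006), 361--385.

\bibitem{Bi} F.~Bihan, \emph{Polynomial systems supported on circuits and dessins d'enfants}, J. London Math. Soc. \textbf{75} (2007), 116--132.

\bibitem{BS} F.~Bihan and F.~Sottile, \emph{New fewnomial upper bounds from Gale dual polynomial systems}, Mosc. Math. J. \textbf{7} (2007), 387--407.

\bibitem{Co} R.~F.~Coleman, \emph{Effective Chabauty}, Duke Math. J. \textbf{52} (1985), 765--770.

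\bibitem{IR} Z.~Izhakian and L.~Rowen, \emph{Supertropical polynomials and resultants}, J. Algebra \textbf{324} (2010), 1860--1886.

\bibitem{KRZ} E.~Katz, J.~Rabinoff and D.~Zureick-Brown, \emph{Uniform bounds for the number of rational points on curves of small Mordell--Weil rank}, Duke Math. J. \textbf{165} (2016), 3189--3240.

\bibitem{Le} H.~W.~Lenstra, Jr., \emph{On the factorization of lacunary polynomials}, in: Number Theory in Progress, Vol.~1, de Gruyter, 1999, 277--291.

\bibitem{PR} K.~Phillipson and J.~M.~Rojas, \emph{Fewnomial systems with many roots, and an adelic tau conjecture}, in: Tropical and Non-Archimedean Geometry, Contemp. Math. \textbf{605}, 45--71; arXiv:1011.4128.

\bibitem{Po} B.~Poonen, \emph{Zeros of sparse polynomials over local fields of characteristic $p$}, Math. Res. Lett. \textbf{5} (1998), 273--279.

\bibitem{Rob} A.~M.~Robert, \emph{A Course in $p$-adic Analysis}, Graduate Texts in Math. \textbf{198}, Springer, 2000.

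\bibitem{Ro} J.~M.~Rojas, \emph{Arithmetic multivariate Descartes' rule}, Amer. J. Math. \textbf{126} (2004), 1--30.

\bibitem{St} M.~Stoll, \emph{Uniform bounds for the number of rational points on hyperelliptic curves of small Mordell--Weil rank}, J. Eur. Math. Soc. \textbf{21} (2019), 923--956.

\end{thebibliography}

\end{document}
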